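# Using Term Models to Reason about Policies

Claude

*Autonomous unpublished manuscript*

Lithium is a fragment of first-order logic, due to Halpern and Weissman, for saying who may do what. Their main theorem bounds the time needed to decide whether a permission follows from given facts and policies. Its proof relies on the completeness of paramodulation and on an analysis of closures under resolution. We give a shorter proof that uses neither. A term model shows that every valid query is witnessed by at most two ground instances of its clauses, and a witness is found by unifying and then looking up facts in a table. The proof covers both cases of the theorem and removes two factors from the bound.

## 1. INTRODUCTION

A request for access is a question about entailment. Suppose that a library lends books to members who live in town, and to anyone from out of town who has a sponsor. Alice is a member, and Bob sponsors her. May she borrow a book? The library does not know where she lives, so neither rule settles the matter alone. Still, one of the two must apply, so the answer is yes. First-order logic captures such reasoning easily, but in general it offers no way to decide the question.

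Halpern and Weissman [2006; 2008], HW from now on, identified a fragment called *Lithium* in which the question can be decided efficiently.[^1] Roughly speaking, each rule may contain only one literal that can clash with a literal of a rule. Their main result, Theorem 4.7, bounds the time needed to answer an equation-free Lithium query. To prove it, they reduce validity to resolution by way of Brand's [1975] completeness theorem for paramodulation. They then use four lemmas to decompose the closure under resolution, bound its size, and search it.

Our aim is to prove the same theorem directly. Two observations suffice.

(1) If no one or two instances of the rules contradict the facts together with the denial of the request, then we can write down a countermodel.

(2) Searching for such instances amounts to solving equations between terms and finding literals among the facts. If we solve the equations first, few variables are left for the search.

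Apart from elementary data structures, the only outside tool is syntactic unification, which the original proof also needs.

Section 2 recalls the language. Sections 3 and 4 develop the two observations, ending with the theorem. Section 5 compares the argument with earlier work, and Section 6 concludes. The proofs are in the appendix.

[^1]: Our references to HW's statements and proofs are to the arXiv version [2006].

## 2. A FIRST-ORDER LANGUAGE FOR POLICIES

We work in many-sorted first-order logic with equality. Substitutions respect sorts. We assume that each sort has a constant, since adding constants does not affect validity. We write $\bar\ell$ for the complement of a literal $\ell$, and $|\varphi|$ for the length of $\varphi$ as a string.

A *query* is a formula
$$q \;=\; E_0\wedge E_1\wedge P\Rightarrow g .$$
The *goal* $g$ is a ground atom $\mathbf{Permitted}(t,t')$. The formula $E_0$ is a conjunction of ground literals, the *facts*, none of which mentions $\mathbf{Permitted}$. The conjuncts of $E_1$ (general statements about the environment) and of $P$ (policies) are universal closures of implications $\ell_1\wedge\dots\wedge\ell_j\Rightarrow\ell_{j+1}$ between literals. We do not need to distinguish the two kinds. We regard each conjunct as a *clause*, that is, a set of literals read disjunctively, and let $C$ be the set of these clauses.

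A literal of $C$ is *bipolar* if one of its instances is the complement of an instance of a literal of $C$, possibly from the same clause. The facts and the goal play no part in this definition. We say that $q$ is an *equation-free Lithium query* if

- no fact, and no literal of $C$, has the form $s=s'$ (literals $s\neq s'$ are allowed); and
- no clause of $C$ has more than one bipolar literal.

A variable is *constrained* in a clause if it occurs in a literal of that clause that mentions $\mathbf{Permitted}$ and is not bipolar. (HW say "constrained relative to $q$".) We call $q$ *narrow* if no literal mentions more than one variable that is unconstrained in its clause.

EXAMPLE 2.1. *For the library, $E_0$ is $\mathbf{Member}(\mathbf{Alice})\wedge\mathbf{Sponsors}(\mathbf{Bob},\mathbf{Alice})$, the goal is $\mathbf{Permitted}(\mathbf{Alice},\mathbf{borrow})$, and the clauses are*
$$\neg\mathbf{Member}(x)\vee\neg\mathbf{Resident}(x)\vee\mathbf{Permitted}(x,\mathbf{borrow}),$$
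$$\neg\mathbf{Sponsors}(z,y)\vee\mathbf{Resident}(y)\vee\mathbf{Permitted}(y,\mathbf{borrow}).$$
*Only the two $\mathbf{Resident}$ literals are bipolar. The variables $x$ and $y$ are constrained and $z$ is not, so the query is narrow.* ∎

Let $N=|E_1\wedge P|$, and let $m$ be the number of terms in $E_0$, subterms included. So that the bounds make sense, we assume that $m\ge1$ and $\log|E_0|\ge 1$; adding an irrelevant fact ensures this. Operations on single symbols and pointers take unit time.

## 3. CHARACTERIZING THE VALID QUERIES

Let $U$ consist of the facts, the literal $\neg g$, and all ground equations of the form $s=s$. Then $q$ is valid iff $U\cup C$ is unsatisfiable. Say that a ground literal is *refuted* if its complement is in $U$.

PROPOSITION 3.1. *An equation-free Lithium query is valid iff one of the following holds.*

*(a) Some fact is refuted.*

*(b) There are a clause $c\in C$ and a ground substitution $\sigma$ such that $\ell\sigma$ is refuted for every $\ell\in c$.*

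*(c) There are clauses $c,c'\in C$, renamed so as to share no variables, with bipolar literals $b,b'$, and a ground substitution $\sigma$, such that $b\sigma$ and $b'\sigma$ are complementary and $\ell\sigma$ is refuted for every $\ell\in(c-\{b\})\cup(c'-\{b'\})$.*

In Example 2.1, condition (c) holds with $x$ and $y$ mapped to $\mathbf{Alice}$ and $z$ to $\mathbf{Bob}$.

To see why nothing else can make a query valid, consider how we might satisfy a ground instance of a clause. If one of its non-bipolar literals is not refuted, we can make that literal true at no cost, since no clause contains its complement. Otherwise, we have to use the bipolar literal. Conditions (b) and (c) are the only ways in which this can go wrong.

## 4. ANSWERING QUERIES EFFICIENTLY

Condition (a) is easy to check. For the others, we run one *test* for each clause, asking whether (b) holds for it, and one for each pair of clauses with bipolar literals, asking whether (c) holds for them. A *solution* of a test is a substitution $\sigma$ as in Proposition 3.1.

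### 4.1 Equations and Lookups

We treat predicate symbols and $\neg$ as function symbols, so that literals are terms. An equation $s\doteq s'$ asks that $s\sigma$ and $s'\sigma$ be identical. A literal $\ell$ that a test requires to be refuted is of one of three kinds.

(1) If $\ell$ mentions $\mathbf{Permitted}$, then $\ell\sigma$ is refuted iff it is $g$. We record the equation $\ell\doteq g$. (This has no solution if $\ell$ is negative.)

(2) If $\ell$ is $s\ne s'$, then, since no fact is an equation, $\ell\sigma$ is refuted iff $s\sigma$ and $s'\sigma$ are identical. We record the equation $s\doteq s'$.

(3) Otherwise, $\ell\sigma$ is refuted iff $\bar\ell\sigma$ is a fact. We record $\bar\ell$ as a *lookup*.

For a pair of clauses, we also record the equation $b\doteq\overline{b'}$. The solutions of the test are then exactly the ground substitutions that satisfy the equations and turn every lookup into a fact.

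### 4.2 Solving the Equations First

We unify the equations and apply the unifier to the lookups. This eliminates the constrained variables, and any variable that remains in a lookup must take one of the $m$ terms of $E_0$ as its value. In Example 2.1, the lookups for the pair of clauses become $\mathbf{Member}(\mathbf{Alice})$ and $\mathbf{Sponsors}(z,\mathbf{Alice})$, so only $z$ has to be searched for.

The unifier must be kept as a directed acyclic graph (dag), in which subterms are shared. The following adaptation of a standard example shows why.

EXAMPLE 4.1. *Consider the clauses*
$$\neg\mathbf R(x_1,\dots,x_n,x_1,\dots,x_n)\vee\neg\mathbf S(x_n)\vee g,$$
$$\neg\mathbf Q(y_0)\vee\mathbf R(y_1,\dots,y_n,\mathbf f(y_0,y_0),\dots,\mathbf f(y_{n-1},y_{n-1})).$$
*Each has one bipolar literal. Unifying the two $\mathbf R$ atoms turns the lookup $\mathbf S(x_n)$ into an atom with $2^n$ variable occurrences, although it has a dag of size $O(n)$.* ∎

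### 4.3 The Running Time

Running all the tests gives the following bound.

THEOREM 4.2. *Let $q$ be an equation-free Lithium query in which every clause has at most $k$ unconstrained variables. Let $M=m$ if $q$ is narrow, and $M=m^{2k}$ otherwise. The validity of $q$ can be decided in time*
$$O\big((|E_0|+M\,|g|\,N^2)\log|E_0|\big).$$

HW's Theorem 4.7 is this statement with $M|g|$ replaced by $MLL'|g|$, where $L$ and $L'$ are the lengths of the longest clause and the longest term of $E_1\wedge P$. So Theorem 4.2 implies it. As in their theorem, function symbols are allowed and arities are unbounded.

## 5. RELATED WORK

The closest work is HW's own proof, the only earlier one that we know of. That at most two clauses matter is implicit in their Lemmas B.4–B.6. Their Lemma B.6 also matches $\mathbf{Permitted}$ literals against the goal, searches the terms of $E_0$, and treats variables separately in the narrow case; we keep all three ideas. They use Herbrand models as well, for a different result on denying policies (their Theorem B.7).

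What changes is that one model construction replaces Brand's theorem, their Corollary B.2, and their reasoning about closures in Lemmas B.3–B.6. We never form a resolvent, and we treat the goal, the disequations, and the clash between two clauses as one unification problem.

This also takes care of two points that need repair in the original argument. First, their Lemma B.5 bounds the length of a resolvent by $2LL'$, which fails for the clauses of Example 4.1 when formulas are strings. Second, the search in their Lemma B.6 tries only terms of $E_0$, but the clause $x\neq\mathbf{Bob}\vee g$ implies $g$ even if $\mathbf{Bob}$ does not occur in $E_0$. Theorem 4.2 shows that neither point affects the truth of their result. HW extend that result to *equality-safe* queries by a separate reduction (their Proposition 4.6), which we neither use nor reprove.

The techniques that we use are classical. Making a literal true because its complement never occurs is the pure-literal rule of Davis and Putnam [1960], which Robinson [1965] lifted to first-order clauses. Kiesl et al. [2017] justify the more general elimination of blocked clauses by arguing about ground instances. In our setting a non-bipolar literal need not be pure, since it may clash with a fact, so we apply the rule only to its unrefuted instances. Numbering subexpressions from the bottom up, as in Lemma B.3 below, goes back to Ershov [1958]; see also Downey, Sethi, and Tarjan [1980].

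## 6. CONCLUSION

The tractability of Lithium can be explained without a proof calculus. The restriction on bipolar literals limits a contradiction to two ground instances of clauses, and the restriction on variables limits the search for them. Since the argument never uses the shape of a clause's conclusion, it applies unchanged when $C$ contains denying policies, provided that the restrictions of Section 2 still hold.

## Appendix

## A. PROOFS FOR SECTION 3

PROOF OF PROPOSITION 3.1. Each of (a), (b), and (c) clearly makes $U\cup C$ unsatisfiable. Suppose that none of them holds. We construct a model of $U\cup C$.

Call a ground literal *free* if it is an unrefuted instance of a non-bipolar literal of $C$. Call it *forced* if it is $b\sigma$, where $b$ is the bipolar literal of a clause $c$ and $\ell\sigma$ is refuted for all $\ell\in c-\{b\}$. Let $W$ consist of $U$, the free literals, and the forced literals.

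*Every ground instance $c\sigma$ of a clause contains a member of $W$.* If it contains no free literal, then $\ell\sigma$ is refuted for every non-bipolar $\ell\in c$. Since (b) fails, $c$ has a bipolar literal $b$. It has only one, so $b\sigma$ is forced.

*$W$ contains no complementary pair.* No member of $W$ is refuted. For members of $U$, this is because a complementary pair in $U$ must include a fact, and (a) fails. For forced literals it is because (b) fails, and for free literals it holds by definition. Thus neither member of a complementary pair in $W$ is in $U$, so both are free or forced. In particular, both are instances of literals of $C$. Neither is free, for then it would be an instance of a literal that is bipolar after all. So both are forced, which gives (c), a contradiction.

Now take the structure whose elements are the ground terms, in which each ground term denotes itself and a ground atom is true iff it is in $W$. Because the query is equation-free, the equations in $W$ are exactly those of the form $s=s$, so equality is interpreted as identity. Because $W$ has no complementary pair, every member of $W$ is true. Hence $U$ and all ground instances of clauses are true. Since every element is a ground term, the structure satisfies $U\cup C$. □

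## B. PROOFS FOR SECTION 4

We use the following standard facts about unification. The size of a dag counts its nodes and edges.

THEOREM B.1. [Robinson 1965; Paterson and Wegman 1978; see also de Champeaux 1986] *Consider a system of equations between terms, of total length $n$.*

*(a) In time $O(n)$ we can decide whether it has a unifier and, if so, compute a most general unifier $\theta$. The output is a dag of size $O(n)$ with a node for $x\theta$ for each variable $x$. The unifiers are exactly the substitutions $\theta\tau$.*

*(b) If there is a unifier, then $\theta$ is, up to a renaming of variables, the result of the following procedure. Take the equations in any order. While the two sides of the current equation differ, find the first position at which they do. There, one side has a variable $x$ and the other a term $u$ not containing $x$. Replace $x$ by $u$ everywhere.*

Part (b) is used only in the analysis. In our tests, $x$ and $u$ always have the same sort, so $\theta$ respects sorts.

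LEMMA B.2. *Suppose that the equations of a test have most general unifier $\theta$. After $\theta$ is applied, the lookups mention at most $2k$ variables in all. If $q$ is narrow, each of them mentions at most one.*

PROOF. Renaming does not change these counts, so we may follow the procedure of Theorem B.1(b). Begin with the equations $\ell\doteq g$. Since $g$ is ground, solving them just replaces their variables by ground terms. A test requires all non-bipolar literals of its clauses to be refuted, so this eliminates every constrained variable. At most $2k$ variables remain, and later steps introduce no new ones.

If $q$ is narrow, each literal now has at most one variable. So each lookup has at most one variable, and each equation has at most two. Every later step preserves this. Indeed, the step replaces $x$ by $u$, where $x$ and $u$ come from the same equation and $u$ does not contain $x$. Hence $u$ has at most one variable, and the replacement cannot increase the number of distinct variables in any lookup or equation. □

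LEMMA B.3. *In time $O(|E_0|\log|E_0|)$ we can number the terms of $E_0$ and build a table with the following property. Given a dag of size $d$ representing some literals, and an assignment of numbered terms to its variables, we can determine in time $O(d\log|E_0|)$ which of the literals become facts.*

PROOF. Number the distinct subexpressions of the facts from the bottom up, and mark the numbers of the facts themselves. Store the number of $f(u_1,\dots,u_r)$ under the key consisting of $f$ and the numbers of $u_1,\dots,u_r$. In a trie with a balanced search tree at each node, such a key can be inserted or found in time $O((r+1)\log|E_0|)$. This gives the first bound.

Given a dag, visit its nodes children first. A variable receives the number of its assigned term. Any other node receives the number stored under its key, and receives none if that key is absent or some child has none. The numbered expressions are closed under subexpressions. So, by induction, a node receives a number iff the expression that it denotes has one, and the two numbers agree. A literal becomes a fact iff its node receives a marked number. Each node costs at most one search of the trie, which gives the second bound. □

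PROOF OF THEOREM 4.2. We check the three conditions of Proposition 3.1.

Build the table of Lemma B.3. To check (a), look up the complement of each fact, and compare the two sides of each fact of the form $s\ne s'$. This takes time $O(|E_0|\log|E_0|)$. Next, delete repeated literals within clauses. Find the bipolar literals by trying to unify each literal of $C$ with a renamed copy of the complement of each literal of $C$. A pair $\ell,\ell'$ costs $O(|\ell|+|\ell'|)$, so these steps take time $O(N^2)$.

Now consider a test whose clauses have total length $n$. Its equations and lookups have total length $O(n|g|)$. If the equations have no unifier, the test has no solution. Otherwise, Theorem B.1(a) gives, in time $O(n|g|)$, a most general unifier $\theta$ and hence a dag of size $O(n|g|)$ for the lookups with $\theta$ applied.

By Section 4.1, the test has a solution iff some assignment to the variables of these lookups turns them all into facts; any other variables can be given arbitrary ground values. Such an assignment can use only terms of $E_0$, and it automatically respects sorts, because the facts are well sorted. There are two cases, and in each we use Lemma B.2.

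- In general, there are at most $2k$ variables. We try all of the at most $m^{2k}$ assignments, using Lemma B.3 for each.

- If $q$ is narrow, each lookup has at most one variable, which we identify in one pass over the dag. Values for different variables can therefore be chosen independently. For each of the $m$ terms $u$ of $E_0$, assign $u$ to all the variables at once, apply Lemma B.3, and tick each variable all of whose lookups become facts. The test has a solution iff the variable-free lookups are facts and every variable is ticked at least once.

In either case the test takes time $O(Mn|g|\log|E_0|)$. There are at most $N$ clauses, of total length $O(N)$, so the sum of $n$ over all tests is at most
$$\sum_{c\in C}|c|+\sum_{c,c'\in C}(|c|+|c'|)=O(N^2).$$
Adding the cost of the preliminary steps gives the stated bound. □

## REFERENCES

BRAND, D. 1975. Proving theorems with the modification method. *SIAM J. Comput. 4*, 4, 412–430.

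DAVIS, M. AND PUTNAM, H. 1960. A computing procedure for quantification theory. *J. ACM 7*, 3, 201–215.

DE CHAMPEAUX, D. 1986. About the Paterson–Wegman linear unification algorithm. *J. Comput. Syst. Sci. 32*, 1, 79–90.

DOWNEY, P. J., SETHI, R., AND TARJAN, R. E. 1980. Variations on the common subexpression problem. *J. ACM 27*, 4, 758–771.

ERSHOV, A. P. 1958. On programming of arithmetic operations. *Commun. ACM 1*, 8, 3–6.

HALPERN, J. Y. AND WEISSMAN, V. 2006. Using first-order logic to reason about policies. arXiv:cs/0601034.

HALPERN, J. Y. AND WEISSMAN, V. 2008. Using first-order logic to reason about policies. *ACM Trans. Inf. Syst. Secur. 11*, 4, Article 21.

KIESL, B., SUDA, M., SEIDL, M., TOMPITS, H., AND BIERE, A. 2017. Blocked clauses in first-order logic. arXiv:1702.00847.

PATERSON, M. S. AND WEGMAN, M. N. 1978. Linear unification. *J. Comput. Syst. Sci. 16*, 2, 158–167.

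ROBINSON, J. A. 1965. A machine-oriented logic based on the resolution principle. *J. ACM 12*, 1, 23–41.
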